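\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\bal}{bal}

\title{Computing Continuous Dynamic Time Warping of Time Series\\ by a Single Shortest Path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Continuous Dynamic Time Warping (CDTW) compares two curves by integrating the distance between them along the best continuous alignment. Buchin, Nusser and Wong showed that, for one-dimensional polygonal curves with $n$ and $m$ vertices, it can be computed exactly in $\Oh((n+m)^5)$ time. Their algorithm propagates piecewise quadratic functions, and most of their proof is spent on counting the pieces.

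We give a short proof of their theorem that propagates no functions. Two exchange arguments, sliding an edge and flipping a corner, show that an optimal alignment is a path in an explicit graph of size $\Oh(nm(n+m))$. One shortest path computation then gives the exact distance. This also improves the running time to $\Oh(nm(n+m)\log(n+m))$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Clustering, classifying or searching time series requires a way to compare two of them. Dynamic Time Warping (DTW)~\cite{Vintsyuk} aligns the samples and adds up the distances of aligned pairs, so its value depends on how densely the series were sampled. The Fr\'echet distance~\cite{AltGodau} aligns the interpolated curves and reports the largest distance, so one outlier can determine its value.

Continuous Dynamic Time Warping (CDTW), in the form defined by M.~Buchin~\cite{BuchinThesis}, aligns the interpolated curves and integrates the distance. Measures of this kind have been applied to map-matching~\cite{Brakatsoulas} and to clustering~\cite{Brankovic}. Computing CDTW exactly is not straightforward, because an optimal alignment may pause on one curve at a value that is a vertex of neither curve.

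Buchin, Nusser and Wong~\cite{BNW} proved that CDTW of one-dimensional curves with $n$ and $m$ vertices can be computed in $\Oh((n+m)^5)$ time. They compute the optimal cost of reaching every point on every cell boundary of the parameter space. These costs are piecewise quadratic, and the number of pieces can double from one cell to the next. To exclude exponential growth, they track the pieces, their distinct leading coefficients and their one-sided derivatives in a simultaneous induction over five types of paths.

In this paper, we prove the theorem by examining just one optimal path. The cell boundaries and the segments of distance zero form a fixed network in the parameter space. We show that the path uses nothing else except axis-parallel \emph{bridges} between two segments of the network, and that these two segments alone determine the position of a bridge. So all bridges can be listed in advance, and CDTW becomes a shortest path problem in a finite graph. The proof is self-contained and gives a running time of $\Oh(nm(n+m)\log(n+m))$.

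\subsection{Related work}
\label{sec:related_work}

The closest work is~\cite{BNW}. According to~\cite{Fundamentals}, the propagation algorithm analysed there was first described by Klaren~\cite{Klaren}. We know of no other proof of a polynomial bound for the exact one-dimensional problem. Later work treats more general curves. Buchin, Buchin, Swiadek and Wong extended propagation to polygonal norms in the plane~\cite{Fundamentals}, and gave an $\Oh(n^5)$ time $5$-approximation in the plane under the $\mathcal L_1$ norm~\cite{ConstantFactor}. Erg\"ur and Khowala~\cite{ErgurKhowala} approximate CDTW of piecewise algebraic curves.

Maheshwari, Sack and Scheffer~\cite{MSS} obtained a pseudo-polynomial $(1+\varepsilon)$-approximation for planar curves from shortest paths in graphs made of fine grids and valleys. For discrete DTW of run-length encoded series, Froese, Jain, Rymar and Weller~\cite{Froese} confine an optimal path to block boundaries and certain diagonals, which is similar in spirit to our reduction.

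Several of our tools are known. The shape of an optimal path within one cell (Lemma~\ref{lem:shape}) is due to~\cite{MSS,BNW}, and we reprove it. We follow~\cite{BNW} in our notation and in breaking ties by an extreme optimal path. Lemma~\ref{lem:area} is an instance of Green's theorem, and sliding an axis-parallel edge is a classical device in rectilinear optimisation, see Hanan~\cite{Hanan}. What is new, to our knowledge, is the corner flip (Lemma~\ref{lem:flip}) and the resulting description of an optimal path by bridges (Lemma~\ref{lem:bridge}).

\section{Preliminaries}
\label{sec:preliminaries}

Let $P$ and $Q$ be polygonal curves in $\mathbb R$ with $n$ and $m$ vertices and with arc lengths $p$ and $q$. We discard segments of length zero and parametrise by arc length, so that $P:[0,p]\to\mathbb R$ and $Q:[0,q]\to\mathbb R$ have slope $\pm1$ on each segment. As in~\cite{BNW},
\begin{equation}
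\label{eq:cdtw}
d_{CDTW}(P,Q)=\inf_{\alpha,\beta}\int_0^1 |P(\alpha(\theta))-Q(\beta(\theta))|\,\bigl(\alpha'(\theta)+\beta'(\theta)\bigr)\,d\theta,
\end{equation}
where $\alpha:[0,1]\to[0,p]$ and $\beta:[0,1]\to[0,q]$ range over differentiable non-decreasing surjections. If one curve is a point, then the integral does not depend on $\alpha,\beta$ and takes linear time to evaluate, so we assume $p,q>0$. Arithmetic operations and comparisons on real numbers take constant time. We make no general position assumption.

\subsection{Paths in the parameter space}
\label{subsec:paths}

The \emph{parameter space} is $R=[0,p]\times[0,q]$, and the \emph{height} of a point is $h(x,y)=|P(x)-Q(y)|$. A \emph{path} is a map $\gamma:[0,p+q]\to R$, $\gamma(z)=(x(z),y(z))$, with non-decreasing coordinates and $x(z)+y(z)=z$. Thus it leads from $(0,0)$ to $(p,q)$. Its cost is
\[
\cost(\gamma)=\int_0^{p+q}h(\gamma(z))\,dz,
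\]
and the cost of a part of a path is the corresponding part of this integral.

The coordinates of a path are $1$-Lipschitz. By the Arzel\`a--Ascoli theorem, the paths form a compact set under uniform convergence, and $\cost$ is continuous on this set. So the paths of minimum cost, which we call \emph{optimal}, form a non-empty compact set. This justifies the next definition.

\begin{definition}[rightmost optimal path]
An optimal path is rightmost if it maximises $\int_0^{p+q}(x(z)-y(z))\,dz$ among all optimal paths. We let $\gamma^*$ denote any such path.
\end{definition}

The following reformulation is standard~\cite{BuchinThesis,BNW}. It is a change of variables, which we carry out in Appendix~\ref{apx:formula}.

\begin{lemma}
\label{lem:formula}
$d_{CDTW}(P,Q)=\cost(\gamma^*)$.
\end{lemma}

\subsection{Cells, valleys and colours}
\label{subsec:cells}

The vertices of $P$ and $Q$ define vertical and horizontal \emph{grid lines}, which divide $R$ into columns, rows and \emph{cells}. A cell is \emph{parallel} if its two curve segments have the same direction, and \emph{opposite} otherwise. For a constant $c$ that depends on the cell, we have
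\[
h(x,y)=|x-y-c| \ \text{ in a parallel cell,}\qquad h(x,y)=|x+y-c| \ \text{ in an opposite cell.}
\]

\begin{definition}[valley, colour, balance]
If the points of height zero in a cell form a segment of positive length, this segment is the valley of the cell. It is rising in a parallel cell and falling in an opposite cell. A point of a parallel cell is red if $x-y>c$ and blue if $x-y<c$. Opposite cells are uncoloured. The balance $\bal(u)$ of an axis-parallel segment $u$ is its red length minus its blue length.
\end{definition}

Figure~\ref{fig:main} shows an example. The colours tell us how the cost changes when a path moves.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33]
\fill[red!20] (0,0)--(10,0)--(10,6)--(6,6)--cycle;
\fill[blue!20] (0,0)--(6,6)--(0,6)--cycle;
\fill[red!20] (4,8)--(10,8)--(10,14)--cycle;
\fill[blue!20] (0,8)--(4,8)--(10,14)--(0,14)--cycle;
\draw (0,0) rectangle (10,14);
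\draw (0,6)--(10,6) (0,8)--(10,8);
\draw (0,0)--(6,6)--(4,8)--(10,14);
\draw[line width=1.8pt] (0,0)--(5,5)--(5,9)--(10,14);
\node at (7.5,2.3) {\small red};
\node at (8.3,9.3) {\small red};
\node at (1.8,4.8) {\small blue};
\node at (2.5,11.7) {\small blue};
\begin{scope}[shift={(19,4)}]
\draw[line width=1.8pt] (0,-3)--(0,6)--(12,6);
\draw[thick,dashed] (0,0)--(8,0)--(8,6);
\filldraw[fill=white] (0,-2) circle (0.3);
\filldraw[fill=white] (11,6) circle (0.3);
\node[above] at (0,6) {$(x,y)$};
\node[below] at (8,0) {$(x',y')$};
\node at (4,3) {$I\times J$};
\end{scope}
\end{tikzpicture}
\caption{Left: the optimal path for $P=0,10$ and $Q=0,6,4,10$. Its vertical edge is a bridge, with blue length $1$ and red length $1$. Right: the flip in Lemma~\ref{lem:flip}. White points have height zero.}
\label{fig:main}
\end{figure}

\begin{lemma}
\label{lem:area}
Let $\gamma=(x,y)$ and $\tilde\gamma=(\tilde x,\tilde y)$ be paths with $\tilde x(z)\ge x(z)$ for all $z$. Then
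\[
\cost(\tilde\gamma)-\cost(\gamma)=2\,(\text{red area}-\text{blue area}),
\]
where the areas are measured in the region between the two paths.
\end{lemma}

\begin{proof}
For fixed $z$, the function $\xi\mapsto h(\xi,z-\xi)$ is continuous and piecewise linear. Its slope is $2$ at red points, $-2$ at blue points and $0$ in opposite cells. Integrate this slope from $x(z)$ to $\tilde x(z)$, and then over $z$. The substitution $(\xi,z)\mapsto(\xi,z-\xi)$ preserves area.
\end{proof}

An \emph{edge} of a polygonal path is a maximal straight piece. It may cross many cells.

\begin{lemma}
\label{lem:shape}
The path $\gamma^*$ is polygonal, and each of its edges is vertical, is horizontal, or runs along rising valleys.
\end{lemma}

\begin{proof}
Suppose $\gamma^*$ enters a cell at $s=(x_s,y_s)$ and leaves it at $t=(x_t,y_t)$. At time $z$, every monotone route from $s$ to $t$ has its $x$-coordinate between
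\[
\ell(z)=\max(x_s,z-y_t)\qquad\text{and}\qquad r(z)=\min(x_t,z-y_s).
\]
Let $\xi(z)$ be the largest minimiser of $h(\xi,z-\xi)$ in this interval. In an opposite cell this height does not depend on $\xi$, so $\xi(z)=r(z)$. In a parallel cell it is $|2\xi-z-c|$, so $\xi(z)$ is the median of $\ell(z)$, $(z+c)/2$ and $r(z)$. In both cases $\xi$ is continuous and piecewise linear with slopes in $\{0,\frac12,1\}$. Hence $(\xi(z),z-\xi(z))$ is a monotone route from $s$ to $t$, whose pieces are vertical, on the rising valley, or horizontal. If $\gamma^*$ differed from this route, then substituting the route would either lower the cost, or keep the cost and increase $\int(x-y)\,dz$. Neither is possible.
\end{proof}

We will use one symmetry. Reversing both curves and exchanging their roles reflects the parameter space by $(x,y)\mapsto(q-y,p-x)$. This \emph{reflection} exchanges horizontal and vertical, preserves heights, and changes $x-y$ by a constant. It therefore preserves valleys and colours, and it maps $\gamma^*$, traversed backwards, to a rightmost optimal path of the reflected instance.

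\section{Algorithm}
\label{sec:algorithm}

The algorithm builds a graph $G$ in the parameter space and returns the weight of a shortest path from $(0,0)$ to $(p,q)$. Unlike the graphs of~\cite{MSS}, our graph contains an exactly optimal path. Unlike the breakpoints in~\cite{BNW}, its vertices are found without knowing the cost of reaching any point. We define the bridges in Section~\ref{subsec:bridges} and the graph in Section~\ref{subsec:graph}, and we bound the running time in Section~\ref{subsec:time}.

\subsection{Rails and bridges}
\label{subsec:bridges}

A \emph{rail} is a side of a cell or a valley. A column has at most $2m-1$ non-vertical rails, and they are ordered from bottom to top. Let $e$ and $f$ be two of them, with $e$ before $f$. For $x$ in the $x$-range of both, let $u_{ef}(x)$ be the vertical segment from $e$ to $f$ at coordinate $x$. We write $\bal_{ef}(x)$ for its balance, using the colours of this column.

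\begin{lemma}
\label{lem:monotone}
The function $\bal_{ef}$ is continuous and non-decreasing. It is strictly increasing if $e$ or $f$ is a rising valley.
\end{lemma}

\begin{proof}
In a parallel cell with $y$-range $[y_0,y_1]$, let $\eta(x)$ be the median of $y_0$, $x-c$ and $y_1$. The vertical line at $x$ is red below $\eta(x)$ and blue above it. These two parts have balances $\eta(x)-y_0$ and $\eta(x)-y_1$. Both terms are continuous and non-decreasing, and both have slope $1$ on the $x$-range of the valley. Now $\bal_{ef}$ is a sum of such terms: both terms for each parallel cell between $e$ and $f$, the blue term for the cell of $e$ if $e$ is a rising valley, and the red term for the cell of $f$ if $f$ is a rising valley.
\end{proof}

\begin{definition}[bridge]
If $\bal_{ef}$ has a zero, the vertical bridge of $e$ and $f$ is $u_{ef}(x)$ for the largest zero $x$. The horizontal bridges are the segments that the reflection maps to vertical bridges of the reflected instance.
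\end{definition}

Each column has $\Oh(m^2)$ vertical bridges, and each row has $\Oh(n^2)$ horizontal bridges.

\subsection{The graph}
\label{subsec:graph}

The vertices of $G$ are the endpoints of all rails and bridges. Its arcs are the bridges of positive length, together with the pieces into which the vertices cut the cell sides and the rising valleys. Each arc is directed towards increasing $x+y$ and is weighted by its cost.

Call an edge of $\gamma^*$ \emph{free} if it is axis-parallel and does not lie on a grid line. The next lemma is the core of the argument, and we prove it in Section~\ref{sec:proof}.

\begin{lemma}
\label{lem:bridge}
Every free edge of $\gamma^*$ is a bridge.
\end{lemma}

\begin{lemma}
\label{lem:correct}
A shortest path in $G$ from $(0,0)$ to $(p,q)$ has weight $d_{CDTW}(P,Q)$.
\end{lemma}

\begin{proof}
Every directed path in $G$ from $(0,0)$ to $(p,q)$ is a path in $R$, so its weight is at least $\cost(\gamma^*)$. By Lemmas~\ref{lem:shape} and~\ref{lem:bridge}, $\gamma^*$ consists of bridges and of portions of cell sides and rising valleys. Two rails can meet only at an endpoint of one of them, so $\gamma^*$ passes from one rail or bridge to the next only at vertices of $G$. Hence $\gamma^*$ is a path in $G$, and Lemma~\ref{lem:formula} completes the proof.
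\end{proof}

\subsection{Running time analysis}
\label{subsec:time}

\begin{lemma}
\label{lem:build}
The graph $G$ has size $\Oh(K)$, where $K=nm(n+m)$, and can be built in $\Oh(K\log(n+m))$ time.
\end{lemma}

\begin{proof}
Fix a column. For a non-vertical rail $e$ in it, let $B_e(x)$ and $C_e(x)$ be the balance and the cost of the vertical segment from $(x,0)$ up to $e$. Cut the column into $\Oh(m)$ slabs by vertical lines through the endpoints of its rails. The rails that span a slab divide it into $\Oh(m)$ trapezoids, and inside each trapezoid the colour is constant and $h$ is affine. So the vertical segment across a trapezoid has a balance that is affine in $x$ and a cost that is quadratic in $x$. Summing from bottom to top gives the formulas for all $B_e$ and $C_e$ in all slabs in $\Oh(m^2)$ time.

By Lemma~\ref{lem:monotone}, a binary search over the slab boundaries and one linear equation find the largest zero $x$ of $\bal_{ef}=B_f-B_e$, or show that there is none. The bridge has cost $C_f(x)-C_e(x)$. Thus a column takes $\Oh(m^2\log m)$ time, and by reflection a row takes $\Oh(n^2\log n)$ time.

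There are $\Oh(K)$ vertices. Each lies on $\Oh(1)$ rails, all in or next to the cell where it was created. We sort the vertices along each rail and merge those that coincide. This yields the remaining $\Oh(K)$ arcs. Each of them lies in one cell, so its cost takes constant time to compute.
\end{proof}

\begin{theorem}
\label{thm:main}
For one-dimensional polygonal curves $P$ and $Q$ with $n$ and $m$ vertices, $d_{CDTW}(P,Q)$ can be computed exactly in $\Oh(nm(n+m)\log(n+m))$ time, and in particular in $\Oh((n+m)^5)$ time.
\end{theorem}

\begin{proof}
Build $G$ by Lemma~\ref{lem:build} and run Dijkstra's algorithm, which takes $\Oh(K\log K)$ time. The result is correct by Lemma~\ref{lem:correct}.
\end{proof}

\section{Proof of Lemma~\ref{lem:bridge}}
\label{sec:proof}

What we must exclude is a staircase of free edges with corners off the rails, since the positions of such edges would depend on one another. We first slide a free edge to show that it contains a point of height zero. We then flip a corner to show that two such edges can only meet on a valley.

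\subsection{Sliding an edge}

Let $u$ be a free vertical edge of $\gamma^*$, at coordinate $x_0$. Since $0<x_0<p$, there is an edge before $u$ and an edge after it. By Lemma~\ref{lem:shape}, these two \emph{neighbours} have slope $0$ or $1$. For $\tau$ close to $0$, let $u_\tau$ be the vertical segment at coordinate $x_0+\tau$ between the lines that support the neighbours.

\begin{lemma}
\label{lem:slide}
Every free vertical edge $u$ of $\gamma^*$ has the following properties.
\begin{enumerate}
\item[(a)] $\bal(u)=0$.
\item[(b)] There are arbitrarily small $\tau>0$ with $\bal(u_\tau)\neq0$.
\item[(c)] The edge $u$ contains a point of height zero.
\end{enumerate}
Property (c) also holds for free horizontal edges.
\end{lemma}

\begin{proof}
Replace $u$ by $u_\tau$, lengthening one neighbour and shortening the other. For small $|\tau|$ this gives a path $\gamma_\tau$, which lies to the right of $\gamma^*$ if $\tau>0$ and to its left if $\tau<0$. The region between the paths is the trapezoid swept by the moving edge, so Lemma~\ref{lem:area} gives
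\[
\cost(\gamma_\tau)-\cost(\gamma^*)=2\int_0^\tau\bal(u_\sigma)\,d\sigma.
\]
The integrand is continuous, because $u_\sigma$ stays inside one column, where colours change only at non-vertical rails. The left side has a minimum at $\tau=0$, which proves (a). If (b) failed, then $\gamma_\tau$ would be optimal for some $\tau>0$, and $\gamma^*$ would not be rightmost.

Suppose that $h>0$ on $u$. Then neither neighbour runs along a valley, so both are horizontal. For small $\tau$, the swept region is a rectangle that meets no valley, and its colour changes only at horizontal grid lines. Hence $\bal(u_\tau)=\bal(u)=0$, contradicting (b). This proves (c), and the reflection gives the same for horizontal edges.
\end{proof}

\subsection{Flipping a corner}

\begin{lemma}
\label{lem:flip}
If two consecutive edges of $\gamma^*$ are free, then their common corner has height zero.
\end{lemma}

\begin{proof}
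One edge is horizontal and the other is vertical. Let $(x,y)$ be the corner, let $a=P(x)$ and $b=Q(y)$, and suppose that $a\neq b$. Negating both curves does not change $h$, so we may assume $a>b$. Choose $\lambda$ with $b<\lambda<a$.

Walk away from the corner along the horizontal edge. The value of $P$ starts at $a$, and by Lemma~\ref{lem:slide}(c) it reaches $b$. Let $x'$ be the first coordinate where it equals $\lambda$. In the same way, walk away from the corner along the vertical edge, and let $y'$ be the first coordinate where $Q$ equals $\lambda$. Let $I$ be the interval between $x$ and $x'$, and $J$ the interval between $y$ and $y'$. Both have positive length, and we have $P\ge\lambda$ on $I$ and $Q\le\lambda$ on $J$.

The path $\gamma^*$ follows the two sides of the rectangle $I\times J$ that meet at $(x,y)$, at cost
\[
\int_I(P-b)+\int_J(a-Q).
\]
The two sides that meet at $(x',y')$ form a monotone route between the same endpoints, see Figure~\ref{fig:main}. Since $P(x')=Q(y')=\lambda$, this route costs
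\[
\int_I(P-\lambda)+\int_J(\lambda-Q).
\]
This is strictly less, which contradicts the optimality of $\gamma^*$.
\end{proof}

\subsection{Free edges are bridges}

\begin{proof}[Proof of Lemma~\ref{lem:bridge}]
By reflection, it suffices to consider a free vertical edge $u$, at coordinate $x_0$. Each endpoint of $u$ lies on a non-vertical rail of its column. Indeed, if the neighbour at that endpoint is not free, then it runs along a horizontal cell side or a rising valley, and we take that rail. If the neighbour is free, then the endpoint is interior to a cell and has height zero by Lemma~\ref{lem:flip}, and we take the valley of that cell.

Let $e$ and $f$ be the rails taken at the lower and upper endpoints. Then $u=u_{ef}(x_0)$, and $\bal_{ef}(x_0)=0$ by Lemma~\ref{lem:slide}(a). It remains to show that $\bal_{ef}$ has no larger zero. If $e$ or $f$ is a rising valley, this follows from Lemma~\ref{lem:monotone}.

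Otherwise, at each endpoint, either the rail is a horizontal side that the neighbour runs along, or the rail is a falling valley and the endpoint is interior to an opposite cell. So for small $\tau>0$ the segment $u_{ef}(x_0+\tau)$ is defined, and it differs from $u_\tau$ only inside opposite cells. These are uncoloured, so $\bal_{ef}(x_0+\tau)=\bal(u_\tau)$. A larger zero would force the non-decreasing function $\bal_{ef}$ to vanish on an interval starting at $x_0$, contradicting Lemma~\ref{lem:slide}(b).
\end{proof}

\section{Conclusion}

We have shown that CDTW of one-dimensional curves is a shortest path distance in an explicit graph of cubic size. This reproves the theorem of~\cite{BNW} and lowers its bound from $\Oh(n^5)$ to $\Oh(n^3\log n)$ for curves with at most $n$ vertices. The algorithm uses only comparisons and the four arithmetic operations, so curves with rational vertices have a rational distance.

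Two questions remain. The first is whether the graph can be searched without listing all bridges, which might give a near-quadratic algorithm. The second concerns curves in the plane under polygonal norms. The corner flip uses the fact that a curve on the line passes through every value between $a$ and $b$, and we do not know a replacement for this step in the plane.

\appendix

\section{Proof of Lemma~\ref{lem:formula}}
\label{apx:formula}

\begin{proof}
Let $\alpha,\beta$ be as in~\eqref{eq:cdtw}, and put $\sigma=\alpha+\beta$. Then $\sigma$ maps $[0,1]$ onto $[0,p+q]$, and $\alpha$ and $\beta$ are constant on every interval where $\sigma$ is constant. So $(\alpha,\beta)=\gamma\circ\sigma$ for a unique path $\gamma$. Let $H(z)=\int_0^z h(\gamma(\zeta))\,d\zeta$. The function $H\circ\sigma$ is differentiable everywhere, and its derivative is the integrand of~\eqref{eq:cdtw}. This derivative is integrable because $H\circ\sigma$ is non-decreasing. An everywhere differentiable function with an integrable derivative satisfies the fundamental theorem of calculus~\cite[Theorem~7.21]{Rudin}. Hence the integral in~\eqref{eq:cdtw} equals $H(p+q)=\cost(\gamma)\ge\cost(\gamma^*)$.

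Conversely, $\gamma^*$ is polygonal by Lemma~\ref{lem:shape}, whose proof does not use the present lemma. Traverse each of its edges with a continuous speed that vanishes at both ends. This gives differentiable $\alpha,\beta$ whose associated path is $\gamma^*$, so the value $\cost(\gamma^*)$ is attained in~\eqref{eq:cdtw}.
\end{proof}

\end{document}
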